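# Existence lines of scalar clouds and an exact count of unstable modes for the rotating Kalb-Ramond BTZ black hole

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify analytically all synchronized scalar clouds around the non-extremal rotating Kalb-Ramond (KR) BTZ black hole, for every Robin boundary condition. For a positive KR parameter $\ell$, clouds with any number of nodes exist, even under the Dirichlet condition. Every excited existence line rises monotonically from zero mass at $\lambda\Omega_H=(1+\ell)^{-1/2}$ to the same extremal endpoint, $M=2\ell m^2/[1+(1+\ell)\mu^2]$. The lines accumulate geometrically at extremality, where we obtain their positions in closed form. The nonmonotonic nodeless line previously found numerically is shown to bound a convex region and to fold back before extremality. We then prove that the number of growing quasinormal modes equals the number of negative eigenvalues of the cloud problem, so the existence lines determine it exactly. In particular, the black hole is mode stable if and only if $(1+\ell)\lambda^2\Omega_H^2\le1$ and the Robin parameter does not exceed an explicit value. Up to that value, every growing mode extracts energy from the black hole.

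## I. INTRODUCTION

An antisymmetric Kalb-Ramond (KR) field with a nonzero vacuum expectation value breaks Lorentz symmetry and deforms the black holes of general relativity. In three dimensions, Liu et al. [1] obtained a rotating solution which differs from the BTZ black hole through one parameter $\ell$. It is simple enough that the effect of Lorentz violation on superradiance can be studied exactly.

The onset of superradiance is marked by scalar clouds, which are bound states with frequency $\omega=m\Omega_H$ [2,3]. For the BTZ black hole, Ferreira and Herdeiro [4] derived a closed resonance condition and showed that clouds need a Robin parameter $\xi$ above a critical value. For the KR BTZ black hole the radial equation is of Heun type, and Ding et al. [5] solved it numerically. They found only nodeless clouds. Their existence lines are monotonic for $\ell\le0$, while for $\ell>0$ one mass may support clouds at two angular velocities.

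Clouds are closely tied to the quasinormal modes (QNMs). Dappiaggi et al. [6] showed numerically that a BTZ mode becomes unstable at the cloud, and that a growing mode need not extract energy. The computations for the KR black hole in Refs. [5,7] found an instability only in the fundamental mode.

The closest work to ours is that of Bécar and Moncada [8]. They study an aether-coupled scalar on BTZ, whose radial equation maps onto the KR one. For the Neumann condition they prove that there are no clouds or growing modes below a bound of Hawking-Reall type [9], which makes violation of that bound necessary for instability. Above the bound they compute clouds with up to three nodes, follow two QNM branches into the upper half plane, and derive a large-$m$ expansion of the nodeless threshold. They also point out that excited Neumann clouds should therefore exist for the KR black hole. These works do not determine the full set of clouds or the number of unstable modes.

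Here we solve both problems for all Robin conditions.

1. We find all excited and Dirichlet existence lines, with the sharp mass bound for their existence (Theorem 1).
2. We determine the global shape of the nodeless line. This proves the observation of Ref. [5] and shows that the line folds back (Theorem 2).
3. We give a closed resonance condition for high node numbers (Theorem 3).
4. We count the growing QNMs exactly in every azimuthal sector, and obtain a necessary and sufficient condition for mode stability (Theorem 4 and its corollary).
5. We give an explicit range of $\xi$ in which all growing modes extract energy (Theorem 5).

Several of our tools are known. Factoring out the slow falloff at infinity is the twisting of Warnick [10], and the same factor and a closely related energy identity appear in Ref. [8]. Constructing a real mode variationally and perturbing it into the upper half plane is the method of Shlapentokh-Rothman [11] and Dold [12]. A local crossing formula is also given in Ref. [8]. We combine these ideas with eigenvalue curves for an indefinite weight [13] and a global continuation argument. The resulting count is an analogue of the Kelvin-Tait-Chetaev theorem for damped gyroscopic systems [14].

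Section II reduces the Klein-Gordon equation to a Sturm-Liouville form. Section III treats the clouds, the QNMs and the horizon fluxes in turn. Section IV concludes.

## II. BACKGROUND GEOMETRY, MASSIVE SCALAR FIELDS AND BOUNDARY CONDITIONS

### A. Rotating KR BTZ black holes

Following Ref. [5], let $r$ be the square of the circumferential radius. The metric of Ref. [1] is

$$
ds^2=-A\,dt^2+\frac{dr^2}{4rA}+r\Big(d\varphi-\frac{r_+}{r}\Omega_H\,dt\Big)^2,\qquad A=\frac{(r-r_+)(r-r_-)}{(1+\ell)\lambda^2r},
\tag{1}
$$

where $\Lambda=-1/\lambda^2$, $\ell>-1$ and $0\le r_-<r_+$. The mass parameter, horizon angular velocity and surface gravity are

$$
M=\frac{r_++r_-}{(1+\ell)\lambda^2},\qquad \Omega_H=\frac1\lambda\sqrt{\frac{r_-}{r_+}},\qquad \kappa=\frac{r_+-r_-}{(1+\ell)\lambda^2\sqrt{r_+}} .
\tag{2}
$$

We use the variables

$$
z=\frac{r-r_+}{r-r_-}\in(0,1),\qquad x=\lambda^2\Omega_H^2\in[0,1),\qquad x_c=\frac1{1+\ell}.
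\tag{3}
$$

The horizon generator $\chi=\partial_t+\Omega_H\partial_\varphi$ has norm $-A\,(1-xz/x_c)$. It becomes spacelike near infinity exactly when $x>x_c$, which is possible only for $\ell>0$. The inequality $x\le x_c$ is the bound of Ref. [8] in KR variables. In four or more dimensions, a spacelike horizon generator is known to imply a gravitational instability in general relativity [15].

### B. Massive Klein-Gordon equation

Consider a test field with $(\Box-\mu^2/\lambda^2)\Phi=0$ and $\Phi=e^{-i\omega t+im\varphi}\phi(r)$. By complex conjugation we may take $m\ge0$. The radial equation is

$$
4\frac{d}{dr}\Big(rA\frac{d\phi}{dr}\Big)+\Big[\frac{(\omega-m\Omega_Hr_+/r)^2}{A}-\frac{m^2}{r}-\frac{\mu^2}{\lambda^2}\Big]\phi=0 .
\tag{4}
$$

Define

$$
\nu=\sqrt{1+(1+\ell)\mu^2},\quad \beta=\frac{1-\nu}{2},\quad s=\frac{m^2}{4M},\quad \sigma=\frac{\omega-m\Omega_H}{2\kappa},\quad \eta=\frac{m\Omega_H}{2\kappa},\quad \gamma=(1-x)\eta .
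\tag{5}
$$

Throughout we assume $0<\nu<1$, the range in which Robin conditions can be imposed. Equation (2) gives $\eta\gamma=(1+\ell)x(1+x)s/(1-x)$.

With $r=r_+(1-xz)/(1-z)$ and a prime denoting $d/dz$, Eq. (4) becomes

$$
(z\phi')'+\left[\frac{1-xz}{z(1-z)}\Big(\sigma+\frac{\gamma z}{1-xz}\Big)^2-\frac{\nu^2-1}{4(1-z)^2}-\frac{s(1+x)}{(1-z)(1-xz)}\right]\phi=0 .
\tag{6}
$$

Substituting $\phi=(1-z)^\beta f$ and expanding the square, we obtain

$$
(pf')'=\rho\Big[\beta^2+s\,w-\sigma^2\frac{1-xz}{z}-2\gamma\sigma\Big]f,
\tag{7}
$$

where

$$
p=z(1-z)^{1-\nu},\qquad \rho=(1-z)^{-\nu},\qquad w=(1+x)\frac{1-xz/x_c}{1-xz}=(1+x)\Big(1-\frac{\ell xz}{1-xz}\Big).
\tag{8}
$$

The weight $w$ is positive where $\chi$ is timelike and negative where it is spacelike.

### C. Boundary conditions

At the horizon we select the ingoing Frobenius solution $f=z^{-i\sigma}[1+O(z)]$. It is analytic in $\sigma$ for $\operatorname{Im}\sigma>-1/2$. Near infinity,

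$$
f=C\,[1+O(1-z)]+D\,(1-z)^\nu[1+O(1-z)],
$$

so that $f(1)=C$ and $(pf')(1)=-\nu D$. The Robin condition of Refs. [4,5] is

$$
W\equiv C\cos\xi-D\sin\xi=0,\qquad \xi\in[0,\pi).
\tag{9}
$$

The values $\xi=0$ and $\pi/2$ give the Dirichlet and Neumann conditions. QNMs are the zeros of the analytic function $W(\sigma)$, and clouds are zeros at $\sigma=0$ with $m\ge1$. As in Ref. [5], existence lines are drawn at fixed $\xi$, which is defined with respect to the coordinate $z$.

Write $\|f\|^2=\int_0^1\rho|f|^2dz$ and, for $\|f\|=1$, $\langle h\rangle=\int_0^1\rho\,h|f|^2dz$. We introduce the quadratic forms

$$
Q[f]=\int_0^1\big(p|f'|^2+\beta^2\rho|f|^2\big)dz+\nu\cot\xi\,|f(1)|^2,\qquad H[f]=Q[f]+s\int_0^1\rho\,w|f|^2dz .
\tag{10}
$$

Their domain $\mathcal V$ consists of the locally absolutely continuous functions with $\int p|f'|^2<\infty$. For $\xi=0$ we require $f(1)=0$ and omit the boundary term.

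The Cauchy-Schwarz inequality gives $|f(z_2)-f(z_1)|^2\le\int_{z_1}^{z_2}p^{-1}\int_0^1p|f'|^2$. Here $1/p$ is integrable at $z=1$, and its integral diverges only logarithmically at $z=0$. Hence bounded subsets of $\mathcal V$ are precompact both in the norm $\|\cdot\|$ and in the uniform norm on each interval $[z_1,1]$. Also, $|f(1)|^2\le a\int p|f'|^2+c_a\|f\|^2$ for every $a>0$.

It follows that $H$ is closed and bounded below, with discrete spectrum. Its eigenfunctions satisfy Eq. (9). They are regular at the horizon, because the logarithmic solution is not in $\mathcal V$. By Sturm's oscillation theorem [16], the eigenvalues

$$
E_0(s,x)<E_1(s,x)<\cdots
$$

are simple, and the $n$th eigenfunction has exactly $n$ zeros in $(0,1)$. The eigenvalues depend analytically on $(s,x)$, with

$$
\partial_sE_n=\langle w\rangle,\qquad \partial_xE_n=s\langle\partial_xw\rangle .
\tag{11}
$$

A cloud with $n$ nodes exists if and only if $E_n(s,x)=0$. Since $M$ and $m$ enter only through $s$, every existence line scales exactly as $M\propto m^2$.

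We also need the resonance function of Ref. [4]. For $s\ge0$, define $\Xi(s)\in(\pi/2,\pi)$ by

$$
\cot\Xi(s)=\frac{\Gamma(-\nu)\,|\Gamma(1-\beta+i\sqrt s)|^2}{\Gamma(\nu)\,|\Gamma(\beta+i\sqrt s)|^2},\qquad \xi_*\equiv\Xi(0).
\tag{12}
$$

**Lemma 1.** *The lowest eigenvalue of $Q+s\|\cdot\|^2$ is positive for $\xi<\Xi(s)$, zero for $\xi=\Xi(s)$ and negative for $\xi>\Xi(s)$. The form $Q$ is positive definite on functions with $f(1)=0$. In particular, $E_1(0,x)>0$ for every $\xi$.*

*Proof.* The function $g_s={}_2F_1(\beta+i\sqrt s,\beta-i\sqrt s;1;z)$ is positive and solves Eq. (7) with $\sigma=0$ and $w=1$. The connection formula [17] gives $C=\Gamma(\nu)/|\Gamma(1-\beta+i\sqrt s)|^2$ and $D=\Gamma(-\nu)/|\Gamma(\beta+i\sqrt s)|^2$. Thus $g_s$ is the ground state at $\xi=\Xi(s)$, with eigenvalue zero.

Changing $\xi$ adds $\nu(\cot\xi-\cot\Xi)|f(1)|^2$ to the form. Since $g_s(1)\neq0$ and the cotangent is decreasing, the signs follow, as does positivity on $f(1)=0$. That subspace has codimension at most one, so the min-max principle gives the last claim. ∎

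## III. RESULTS

### A. Stationary scalar clouds

In this subsection $m\ge1$, so $s>0$. For $x>x_c$ the weight $w$ changes sign, and $E_n$ need not be monotonic in $s$. The next lemma shows that an excited eigenvalue can nevertheless cross zero in only one direction.

**Lemma 2.** *Let $\ell>0$ and $E_n(s,x)=0$. If $n\ge1$, or if $\xi\le\xi_*$, then $\partial_sE_n<0$ and $\partial_xE_n<0$.*

*Proof.* Let $f$ be the normalized real eigenfunction. If $\xi\le\xi_*$, then $s\langle w\rangle=-Q[f]\le0$ by Lemma 1. Equality would require $f\propto g_0$, and Eq. (7) would then force $w\equiv0$. Hence $\langle w\rangle<0$.

If $n\ge1$, let $z_1$ be the first node. Multiplying Eq. (7) by $f$ and integrating up to $z_1$ gives

$$
s\int_0^{z_1}\rho\,wf^2dz=-\int_0^{z_1}\big(pf'^2+\beta^2\rho f^2\big)dz<0 .
$$

So $w$ is negative somewhere in $(0,z_1)$. As $w$ is nonincreasing in $z$, it is negative on all of $[z_1,1)$. Again $\langle w\rangle<0$.

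Finally,

$$
\partial_xw=\frac{w}{1+x}-\frac{\ell(1+x)z}{(1-xz)^2},
\tag{13}
$$

and both claims follow from Eq. (11). ∎

**Lemma 3.** *Let $\ell>0$ and $x>x_c$.*

*(i) For every $n$, $E_n<0$ when $s$ is large enough.*

*(ii) If $4s(1+x)(x/x_c-1)\le\nu^2$, then $H$ is positive definite on functions with $f(1)=0$.*

*(iii) If $8\ell s>\nu^2$, then for every $n$, $E_n<0$ when $x$ is close enough to $1$.*

*Proof.* (i) Choose $n+1$ test functions with disjoint supports in $x_c/x<z<1$, where $w<0$. For large $s$, the form $H$ is negative on their span.

(ii) Take $f$ vanishing near $z=1$; such functions are dense in the subspace considered. Expanding $\int p\,|f'+\nu f/(2-2z)|^2\ge0$ and integrating by parts gives

$$
\int_0^1p|f'|^2dz\ \ge\ \int_0^1\rho\Big(\frac\nu2+\frac{\nu^2}{4}\frac{z}{1-z}\Big)|f|^2dz .
\tag{14}
$$

Moreover, $1-xz/x_c\ge-(x/x_c-1)z$ and $1-xz\ge1-z$. Therefore $w\ge-(1+x)(x/x_c-1)z/(1-z)$, and Eq. (14) gives $H[f]\ge(\beta^2+\nu/2)\|f\|^2$.

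(iii) Choose $s'<s$ with $8\ell s'>\nu^2$, and set $x=1$ and $\sigma=0$ in Eq. (7) with parameter $s'$. The exponents at $z=1$ are $(\nu\pm i\sqrt{8\ell s'-\nu^2})/2$. A real solution therefore has infinitely many zeros in the region $w<0$.

Take $n+1$ of its pieces between consecutive zeros, extended by zero. On each piece, the form with parameter $s$ equals $(s-s')\int\rho wf^2<0$. The supports are compact and do not overlap, so $H$ remains negative on their span for $x$ near $1$. ∎

**Theorem 1 (excited and Dirichlet clouds).** *Let $n\ge1$ with $\xi$ arbitrary, or let $n=0$ with $\xi=0$.*

*(a) If $x\le x_c$, which always holds for $\ell\le0$, then $E_n>0$ and there is no cloud with $n$ nodes.*

*(b) If $x_c<x<1$, a cloud with $n$ nodes exists at exactly one mass $M_n(x)$, and $E_n<0$ exactly for $M<M_n(x)$. These masses satisfy*

$$
M_{n+1}(x)<M_n(x)<\frac{m^2}{\nu^2}(1+x)\Big(\frac{x}{x_c}-1\Big).
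\tag{15}
$$

*(c) Each $M_n$ increases strictly on $(x_c,1)$, from $0$ to*

$$
M_e=\frac{2\ell m^2}{1+(1+\ell)\mu^2}.
\tag{16}
$$

*Thus a mass $M<M_e$ supports a cloud with $n$ nodes at exactly one angular velocity, and a mass $M\ge M_e$ supports none.*

*Proof.* Lemma 1 gives $E_n(0,x)>0$. For $x\le x_c$ we have $w\ge0$, which proves (a).

For $x>x_c$, Lemma 3(i) shows that $E_n$ has a zero $s_n(x)$. By Lemma 2 every zero is a downward crossing, so it is unique. The ordering in Eq. (15) follows from $E_{n+1}>E_n$. The upper bound follows from Lemma 3(ii) and the min-max principle.

Lemma 2 also gives $ds_n/dx=-\partial_xE_n/\partial_sE_n<0$, so $M_n=m^2/(4s_n)$ is strictly increasing. Equation (15) shows that $M_n\to0$ as $x\to x_c$ and that $M_n<M_e$. By Lemma 3(iii), any $M<M_e$ satisfies $M<M_n(x)$ for $x$ near $1$. Hence $M_n\to M_e$. ∎

For the values $\ell=0.06$ and $\mu^2=-0.65$ used in Ref. [5], Eq. (16) gives $M_e\approx0.386\,m^2$. Below this mass there are clouds with every number of nodes. The excited ones all lie in the narrow strip $0.971<\lambda\Omega_H<1$, which may be why the scan in Ref. [5] missed them.

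We turn to the nodeless Robin clouds. For $\xi>\xi_*$ we have $E_0(s,0)=E_0(0,0)+s$ with $E_0(0,0)<0$. There is thus a unique mass $M_s$ that supports a cloud at $x=0$, determined by $\Xi(m^2/4M_s)=\xi$.

For $\ell>0$, consider the integral

$$
\int_0^1\rho\Big(1-\frac{\ell xz}{1-xz}\Big)g_0^2\,dz .
\tag{17}
$$

It is strictly decreasing in $x$ and positive at $x_c$. It tends to $-\infty$ as $x\to1$, because $g_0(1)\ne0$. We denote its unique zero by $x_*\in(x_c,1)$.

**Theorem 2 (nodeless Robin clouds).**

*(a) Let $0<\xi\le\xi_*$. For $x\le x_c$ one has $E_0>0$. For $\ell>0$, put $x_1=1$ if $\xi<\xi_*$ and $x_1=x_*$ if $\xi=\xi_*$. The clouds form one line $M_0(x)$, which increases strictly from $0$ to $\infty$ on $(x_c,x_1)$. One has $E_0<0$ exactly when $M<M_0(x)$ or $x\ge x_1$.*

*(b) Let $\xi>\xi_*$ and $\ell\le0$. The clouds form one strictly increasing line $M_0(x)$ on $[0,1)$, and $E_0<0$ exactly when $M>M_0(x)$. For $\ell=0$, $M_0=(1+x)M_s$. For $\ell<0$, $M_0\to\infty$ as $x\to1$.*

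*(c) Let $\xi>\xi_*$ and $\ell>0$. The region $E_0\ge0$ is bounded and convex in the $(x,M)$ plane, and the clouds form two branches of its boundary.*

- *The upper branch $M_+(x)$ starts at $(0,M_s)$ and is strictly concave.*
- *The lower branch $M_-(x)$ starts at $(x_c,0)$ and is strictly increasing.*
- *They meet with a vertical tangent at some $x_f\in(x_c,x_*)$. There is no nodeless cloud for $x>x_f$.*

*Let $M_{\max}$ be the maximum of $M_+$. It exceeds $M_s$ whenever $\ell\le1$. The number of angular velocities at which a mass $M$ supports a nodeless cloud is*

$$
1\ \ (M<M_s),\qquad 2\ \ (M_s\le M<M_{\max}),\qquad 1\ \ (M=M_{\max}),\qquad 0\ \ (M>M_{\max}).
\tag{18}
$$

*Proof.* (a) For $x\le x_c$ we have $w>0$ on $[0,1)$, so $E_0(s,x)>E_0(0,x)\ge0$.

For $x_c<x<x_1$, $E_0$ is positive at small $s$. This follows from Lemma 1 if $\xi<\xi_*$, and from Eqs. (11) and (17) if $\xi=\xi_*$. Lemmas 2 and 3(i) then give a unique, strictly increasing line, as in Theorem 1. It starts at $M=0$ because $E_0(s,x_c)>0$ for every $s>0$.

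If $\xi<\xi_*$, the test function $f=1$ gives $H\to-\infty$ as $x\to1$ at any fixed $s$. If $\xi=\xi_*$ and $x\ge x_*$, then $H[g_0]\le0$ while $g_0$ is not a zero mode, so $E_0<0$ for every $s>0$. In both cases $M_0\to\infty$ as $x\to x_1$.

(b) We first take any $\ell$ and any $x\le x_c$. Then $E_0$ increases strictly with $s$ from a negative value, and we claim that it eventually becomes positive. Otherwise the normalized ground states would obey $Q\le0$ and $\langle w\rangle\le|E_0(0,x)|/s$. By compactness, a subsequence with $s\to\infty$ would converge to a normalized function with $\langle w\rangle=0$, which is impossible. So there is exactly one cloud mass for each such $x$.

For $\ell\le0$, Eq. (13) gives $\partial_xE_0>0$, so $M_0$ is strictly increasing. For $\ell=0$ we have $w=1+x$, which gives $M_0=(1+x)M_s$.

For $\ell<0$, fix $s$ and suppose that $E_0\le0$ along a sequence $x\to1$. The ground states are bounded in $\mathcal V$, and a weak limit $f$ has $\|f\|=1$ and $Q[f]\le0$. Fatou's lemma gives $\int\rho\,zf^2/(1-z)<\infty$, which forces $f(1)=0$. This contradicts Lemma 1. Hence $M_0\to\infty$.

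(c) Consider

$$
G(x,M)=\frac{E_0}{s}=\min_{\|f\|=1}\Big\{\frac{4M}{m^2}Q[f]+\langle w\rangle\Big\}.
\tag{19}
$$

The function $(1+x)xz/(1-xz)$ has positive Taylor coefficients in $x$, so $w$ is strictly concave in $x$. Therefore $G$ is a minimum of concave functions of $(x,M)$, and is concave.

It is strictly concave on every segment not contained in $x=0$. Indeed, if $G$ were affine on a segment, the minimizer at the midpoint would also minimize at both ends, and $x$ would be constant along the segment. One function would then be the ground state for two values of $s$. That makes $w$ independent of $z$, which means $x=0$.

The set $S=\{G\ge0\}$ is therefore convex. The inequality $w\le1+x$ gives $M\le(1+x)M_s$ on $S$, and the test function $g_0$ gives $x<x_*$.

For $x\le x_c$, the first step of (b) shows that the section of $S$ is $0<M\le M_+(x)$, with $G>0$ for $M<M_+(x)$. By continuity, $S$ extends beyond $x_c$. There $S$ lies above the increasing Dirichlet line of Theorem 1, since the Robin ground eigenvalue is at most the Dirichlet one. Consequently the sections for $x>x_c$ are compact intervals $[M_-,M_+]$ or empty, and $x$ attains a maximum $x_f<x_*$ on $S$.

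Join a point of $S$ at $x_f$ to a point $(0,M)$ with $M<M_s$. Concavity shows that every section with $x<x_f$ contains a point where $G>0$. Hence $G$ vanishes only at the ends of that section. At $x_f$ the function $G$ cannot be positive, so this section is a single point, where $\partial_MG=0$. Concavity then requires $\partial_xG<0$ there, which gives the vertical tangent.

Strict concavity of $G$ makes $M_+$ strictly concave and $M_-$ strictly convex. Since $G(x_c,M)>0$ for all small $M$, we have $M_-\to0$ as $x\to x_c$. Being positive and convex, $M_-$ is strictly increasing.

At $x=0$, Eqs. (11) and (13) give

$$
\frac{dM_+}{dx}\Big|_{x=0}=M_s\big(1-\ell\langle z\rangle\big),\qquad 0<\langle z\rangle<1,
\tag{20}
$$

which is positive for $\ell\le1$.

Finally, fix $M$. Then $G$ is strictly concave in $x$ and negative for $x\ge x_*$, and $G(0,M)$ has the sign of $M_s-M$. The maximum of $G$ over $x$ is positive for $M<M_{\max}$, zero at $M_{\max}$ and negative above it. This proves Eq. (18). ∎

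Parts (b) and (c) establish the dichotomy observed in Ref. [5]. Within $\xi>\xi_*$, the upper branch is nonmonotonic for every $0<\ell\le1$, and "two angular velocities" is the exact maximum. The line does not reach extremality. It turns around and returns to $M=0$ at $x=x_c$. The counts at fixed $M$ are the same in the normalization $r_+=1$, because there $\Omega_H^2=(1+\ell)Mx/(1+x)$ increases with $x$.

The endpoint $M_e$ is the mass at which the extremal near-horizon exponents become complex, that is, where the AdS$_2$ Breitenlohner-Freedman bound is violated (compare Ref. [18]). Complex exponents typically produce geometric towers of states [19]. In the present case the phase of the tower can be computed as well.

**Theorem 3 (near-extremal resonance condition).** *Let $\ell>0$ and $M<M_e$, and set $\delta=\sqrt{8\ell s-\nu^2}$ and $q=\sqrt{2(1+\ell)s}$. Let $x_n$ be the position of the cloud with $n$ nodes. There is a fixed integer $n_0$ such that, as $n\to\infty$,*

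$$
\frac\delta2\ln\frac1{1-x_n}=(n+n_0)\pi+\Theta+o(1),
\tag{21}
$$

$$
\Theta=\arg\Big[\Gamma(-i\delta)^2\,\Gamma\big(\tfrac{1+i\delta}2+iq\big)\Gamma\big(\tfrac{1+i\delta}2-iq\big)\Gamma\big(\tfrac{i\delta\pm\nu}2\big)\Gamma\big(1+\tfrac{i\delta\pm\nu}2\big)\Big].
\tag{22}
$$

*The upper sign applies for $\xi=0$ and the lower sign for all $\xi\ne0$. In particular, $(1-x_{n+1})/(1-x_n)\to e^{-2\pi/\delta}$.*

*Proof.* The weight $w$ is bounded when $x$ stays away from $1$, so $x_n\to1$. Put $\epsilon=1-x$, $y=1-z=e^{-\tau}$ and $f=y^{\nu/2}u$. The cloud equation becomes

$$
(zu_\tau)_\tau=Uu,\qquad U=\frac{\nu^2+y}{4}+s(1+x)\Big(1-\frac{xz}{x_c}\Big)\frac{y}{\epsilon+xy}.
\tag{23}
$$

For $\epsilon\le y\le1/2$ we have $U=-\delta^2/4+O(y+\epsilon/y)$. The Prüfer angle, defined by $\tan\theta=\delta u/(2zu_\tau)$, therefore obeys

$$
\theta_\tau=\frac{\delta}{2z}\cos^2\theta-\frac{2U}{\delta}\sin^2\theta=\frac\delta2+O(y+\epsilon/y)
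\tag{24}
$$

in this range. Let $\theta_L$ belong to the solution regular at the horizon, with $\theta_L(0)=\pi/2$. Let $\theta_R$ belong to the solution obeying Eq. (9), with $\theta_R\in(0,\pi)$ at large $\tau$. A cloud with $n$ nodes occurs exactly when $\theta_L-\theta_R=n\pi$.

Fix a large $T$ and let $\epsilon\to0$. On $\tau\le T$ the regular solution converges to $y^{i\delta/2}\,{}_2F_1(a_+,a_-;1;z)$, where $a_\pm=(1+i\delta)/2\pm iq$. At small $y$ this behaves as $\mathcal A\,y^{i\delta/2}+\text{c.c.}$, with

$$
\mathcal A=\frac{\Gamma(-i\delta)}{\Gamma(\bar a_+)\Gamma(\bar a_-)} .
$$

On $Y\equiv y/\epsilon\le e^T$, Eq. (23) converges to $u_{\tau\tau}=[\nu^2/4-2\ell sY/(1+Y)]u$. The two Frobenius solutions at $Y=0$ converge to

$$
Y^{\pm\nu/2}\,{}_2F_1\Big(\frac{\pm\nu+i\delta}2,\frac{\pm\nu-i\delta}2;1\pm\nu;-Y\Big).
$$

The Dirichlet condition selects the upper sign. For $\xi\ne0$, the upper solution enters with relative coefficient $\epsilon^\nu\cot\xi\to0$, so the lower sign is selected. At large $Y$ the selected solution behaves as $\mathcal B\,Y^{i\delta/2}+\text{c.c.}$, with

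$$
\mathcal B=\frac{\Gamma(1\pm\nu)\Gamma(i\delta)}{\Gamma\big(\frac{i\delta\pm\nu}2\big)\Gamma\big(1+\frac{i\delta\pm\nu}2\big)} .
$$

Between $\tau=T$ and $\tau=\ln(1/\epsilon)-T$, the error term in Eq. (24) integrates to $O(e^{-T})$, uniformly in $\epsilon$. We now let $\epsilon\to0$ and then $T\to\infty$. At the midpoint of this interval,

$$
\theta_L-\theta_R=\frac\delta2\ln\frac1\epsilon-\arg\mathcal A+\arg\mathcal B-n_0\pi+o(1).
$$

The integer $n_0$ is fixed by the two limiting solutions. Since $\arg\mathcal A-\arg\mathcal B=\Theta$ modulo $2\pi$, Eq. (21) follows. ∎

### B. Quasinormal modes

The eigenvalues $E_n$ were defined at the single frequency $\omega=m\Omega_H$. They nevertheless control the whole upper half plane.

**Theorem 4 (number of growing modes).** *For every $m\ge0$, every $\xi$ and every non-extremal background, the only possible real QNM frequency is $m\Omega_H$. The number of QNM frequencies with $\operatorname{Im}\omega>0$, counted with their multiplicities as zeros of $W$, is*

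$$
N_m=\#\{n:\ E_n(s,x)<0\}.
\tag{25}
$$

*Proof.* Add an auxiliary real constant $\zeta$ to the bracket in Eq. (7). This shifts each $E_n$ to $E_n+\zeta$. The function $W(\sigma,\zeta)$ is analytic in both variables, and the physical problem is $\zeta=0$. We follow its zeros as $\zeta$ decreases to $0$ from a large value.

*Real zeros.* For real $\sigma$, the quantity $\operatorname{Im}(p\bar ff')$ is constant in $z$. It equals $-\sigma$ at the horizon, and it vanishes at $z=1$ when Eq. (9) holds. So a real zero must have $\sigma=0$, and $W(0,\zeta)=0$ exactly when $\zeta=-E_n$ for some $n$.

*Zeros in the upper half plane.* For $\operatorname{Im}\sigma>0$ the mode lies in $\mathcal V$, and $p\bar ff'$ vanishes at the horizon. Normalize $\|f\|=1$ and put $R=\langle(1-xz)/z\rangle$, which is finite and larger than $1-x$. Multiplying Eq. (7) by $\bar f$ and integrating gives $H[f]+\zeta=\sigma^2R+2\gamma\sigma$. The imaginary and real parts yield

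$$
\operatorname{Re}\sigma=-\frac\gamma R,\qquad H[f]+\zeta=-|\sigma|^2R .
\tag{26}
$$

Hence $|\sigma|^2<-(E_0+\zeta)/(1-x)$. There are no such zeros for $\zeta\ge-E_0$, and for $\zeta\ge0$ they stay in a fixed disc. By the argument principle, their number can change only at the values $\zeta=-E_n$, and only through $\sigma=0$.

*Crossings.* Take $\sigma=0$ and $\zeta=-E_n$. Normalize $f(0)=1$, put $I=\int\rho f^2dz>0$, and write $(C,D)=c\,(\sin\xi,\cos\xi)$ with $c\ne0$. Let a dot denote $\partial_\sigma$ or $\partial_\zeta$, and let $V$ be the bracket in Eq. (7). Then

$$
\big[p(f\dot f'-\dot ff')\big]'=\rho\,\dot Vf^2 .
$$

At $z=1$ the expression in square brackets equals $\nu c\,\dot W$. At $z=0$ it equals $-i$ for $\partial_\sigma$, because of the factor $z^{-i\sigma}$, and it equals $0$ for $\partial_\zeta$. Integration gives

$$
\nu c\,\partial_\sigma W=-i-2\gamma I,\qquad \nu c\,\partial_\zeta W=I .
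$$

The zero at $\sigma=0$ is therefore simple, and it moves according to

$$
\frac{d\sigma}{d\zeta}=\frac{I\,(2\gamma I-i)}{1+4\gamma^2I^2}.
\tag{27}
$$

The imaginary part is strictly negative. So exactly one zero enters the open upper half plane each time $\zeta$ decreases past a value $-E_n$, and none ever leaves. At $\zeta=0$ the values passed are those with $E_n<0$. ∎

Theorems 1 and 2 give the sign of every $E_n$ in terms of the existence lines, so Eq. (25) is a complete instability diagram. For $m\ge1$, $N_m$ is the number of excited lines lying above the point $(x,M)$, plus one if $E_0<0$.

**Corollary.** *The scalar field has no growing mode in any azimuthal sector if and only if*

$$
\xi\le\xi_*\qquad\text{and}\qquad(1+\ell)\lambda^2\Omega_H^2\le1 .
\tag{28}
$$

*If the second inequality holds, each sector has at most one growing mode. If it fails, $N_m\to\infty$ as $m\to\infty$, for every $\xi$. For $\ell>0$ and fixed $M<M_e$,*

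$$
N_m=\frac{\delta}{2\pi}\ln\frac1{1-\lambda^2\Omega_H^2}+O(1)\qquad\text{as }\lambda\Omega_H\to1 .
\tag{29}
$$

*Proof.* For $x\le x_c$ we have $w\ge0$. Lemma 1 then gives $E_1>0$ for all $m$, and $E_0\ge0$ for all $m$ if $\xi\le\xi_*$. If $\xi>\xi_*$, the sector $m=0$ has $E_0<0$. If $x>x_c$, Lemma 3(i) makes every $E_n$ negative at large $m$. Equation (29) follows from Theorems 1, 3 and 4. ∎

The QNM examples of Ref. [5] have $x=0.36$ and $x=0.5$, both below $x_c$. The corollary proves that only one mode per sector can grow there, as was observed. It also shows that this conclusion fails near extremality for every $\ell>0$.

Through the parameter map of Ref. [8], the theorems apply to the aether model wherever that map is defined. The necessary condition proved there is thus also sufficient once all $m$ are admitted. Each of the clouds with two and three nodes found there is the threshold of one further growing mode.

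We can also revisit the critical Robin parameter $\xi_c$, above which $E_0<0$. Ref. [5] found that $\xi_c$ increases with $\ell$ at fixed $r_\pm$, $\lambda$, $\mu^2$ and $m$. This trend reverses near extremality. Keep $r_+$ fixed and let $r_-\to r_+$. Theorem 2(b) gives $\xi_c\to\pi$ for $\ell<0$, while Theorem 2(a) gives $\xi_c\to0$ for $\ell>0$. For $\ell=0$, $\xi_c=\Xi(m^2\lambda^2/4r_+)$ does not change.

### C. Superradiant threshold

Write $\omega=\omega_R+i\omega_I$. Up to positive factors, the energy and angular momentum fluxes into the horizon are [5,6]

$$
\mathcal F_E\propto\omega_I^2+\omega_R(\omega_R-m\Omega_H),\qquad \mathcal F_L\propto m(\omega_R-m\Omega_H).
\tag{30}
$$

A growing mode with $\mathcal F_E<0$ is superradiant. One with $\mathcal F_E>0$ is attributed to a bulk AdS instability [6].

**Theorem 5 (energy extraction).** *Let $m\ge1$ and $\Omega_H>0$. Every growing mode satisfies $0<\omega_R<m\Omega_H$, and hence $\mathcal F_L<0$. Every growing mode also has $\mathcal F_E<0$ provided that*

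$$
\xi<\Xi(\hat s),\qquad \hat s=s\,\frac{1+x}{1-x}\,\big[1+x\min(\ell,0)\big].
\tag{31}
$$

*This range contains all $\xi\le\xi_*$, including the Dirichlet and Neumann conditions.*

*Proof.* Use Eq. (26) with $\zeta=0$. Since $R>1-x$, we have $-\eta<\operatorname{Re}\sigma<0$, which is the first claim. Next,

$$
\omega_I^2+\omega_R(\omega_R-m\Omega_H)=4\kappa^2\big(|\sigma|^2+\eta\operatorname{Re}\sigma\big)=-\frac{4\kappa^2}{R}\big(H[f]+\eta\gamma\big).
$$

The value of $\eta\gamma$ given below Eq. (5) leads to

$$
sw+\eta\gamma=s\,\frac{1+x}{1-x}\Big[1+\frac{\ell x(1-z)}{1-xz}\Big]\ \ge\ \hat s .
$$

Hence $H[f]+\eta\gamma\ge Q[f]+\hat s$, which is positive for $\xi<\Xi(\hat s)$ by Lemma 1. Finally, $\hat s>0$ makes $Q+\hat s\|\cdot\|^2$ positive definite at $\xi=\xi_*$, so $\Xi(\hat s)>\xi_*$. ∎

For $\xi\le\xi_*$, all the instabilities counted in Theorem 4 are therefore superradiant, including those far from threshold. Equation (31) is also a closed-form lower bound on the second threshold $\xi_{c2}$ of Refs. [5,7], where the energy flux of the growing mode turns positive.

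## IV. CONCLUSION

We have determined all synchronized scalar clouds of the non-extremal KR BTZ black hole and counted its growing scalar modes exactly. For $(1+\ell)\lambda^2\Omega_H^2\le1$ the picture resembles that of BTZ. Clouds are nodeless, they require $\xi>\xi_*$, and each sector has at most one growing mode.

Any positive KR parameter opens a strip next to extremality in which this picture changes. The nonmonotonic nodeless line folds back inside the strip. Infinitely many excited lines cross the strip and end at the common mass $M_e=2\ell m^2/[1+(1+\ell)\mu^2]$. Each of them adds exactly one growing mode, and no Robin condition removes the instability.

These results concern test fields with $0<\nu<1$. Stability here means the absence of growing modes, and we have not proved boundedness or decay for general initial data. We have bounded $\xi_{c2}$ but have not determined it. It also remains open whether the excited clouds continue to hairy black holes once backreaction is included, and what the fold of the nodeless line implies for such solutions.
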